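# Exact Machine Learning of the Strong Disorder Renormalization Group from Entanglement Profiles of Disordered Quantum Spin Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph neural network (GNN) was recently trained to imitate the strong disorder renormalization group (SDRG) for long-range XX chains. It reached a pairing accuracy $r_P\simeq0.94$, using the effective couplings and a label at every RG step. We prove that $r_P=1$ can be reached from less information. Our recurrent GNN receives only the bare couplings and is trained only on final entanglement profiles $S(\ell)$, so it has to learn the renormalization itself. The main result is a rigidity theorem. Any such network with a real-analytic update that reproduces $S(\ell)$ at one exponent $\alpha$ and one even size $N\ge12$ implements the SDRG rule identically. It is then exact for every realization, size, exponent and spatial dimension. For weights of finite precision, fitting random samples gives the exact rule with a failure probability that decays exponentially in their number. For a six-weight network, training reduces to a linear program. The results extend to the state-dependent SDRG-X flow at finite temperature, where reusing the zero-temperature flow is shown to give $r_P<1$.

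## I. Introduction

The strong disorder renormalization group constructs approximate eigenstates of a random spin system by repeatedly freezing its most strongly coupled pair [1–3]. For power-law interactions, each step changes all remaining couplings [4]. The extension to excited states, SDRG-X [5], was worked out for long-range XX chains in Refs. [6,7].

Neural networks have been used to learn coarse-graining transformations for classical lattice models [8], recently also from supervised large-scale observables [9]. Ustyuzhanin, Vahedi and Kettemann [10] applied machine learning to long-range SDRG. Their GNN ranks the bonds of the current interaction graph and recovers about 94% of the SDRG pairs. To our knowledge this is the best reported accuracy. The effective couplings are inputs of that network, so the renormalization rule is not learned. At finite temperature the zero-temperature flow is reused.

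A separate literature studies GNNs that execute algorithms. There, matching the architecture to the algorithm aids extrapolation [11], and training without intermediate labels has been explored empirically [12]. Size-generalization theorems are known for shortest paths and related problems, based on regularized regression on real-valued outputs [13,14] or on training with local instructions [15]. These theorems do not cover the present task, in which a real-valued recursion is hidden behind a discrete output.

In this article we show that this output determines the recursion. All results are proved, and no simulations are reported.

| | Ref. [10] | This work (Sec. IV B) |
|---|---|---|
| Couplings given to the network | effective, at every step | bare only |
| Labels | every decimated bond | final profile $S(\ell)$ |
| What is learned | bond ranking | renormalization rule |
| Pairing accuracy | $\simeq0.94$, measured | $1$, for all $N$, $\alpha$ and geometries |
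| Flow at $T>0$ | that of $T=0$ | state-dependent SDRG-X |

*Model.*— An even number $N$ of spins $1/2$ occupy positions $r_1<\dots<r_N$ in $[0,L]$. In suitable units,
$$
H=\sum_{i<j}J_{ij}\,(S_i^xS_j^x+S_i^yS_j^y),\qquad J_{ij}=g(|r_i-r_j|),\quad g(r)=r^{-\alpha},\quad\alpha>0. \tag{1}
$$
Unless stated otherwise, random positions are drawn independently and uniformly and then sorted.

## II. SDRG-X Method

Each step selects the active pair $i<j$ with the largest $|J_{ij}|$ and projects it onto one of four states. These are the singlet ($s=0$), the polarized triplets ($s=1,2$) and the entangled triplet ($s=3$). Their energies are $E_s=-J_{ij}/2,\,0,\,0,\,J_{ij}/2$. For the remaining spins $l<m$,
$$
\tilde J_{lm}=J_{ij}F_s^*(u),\qquad u=(z,a,b,c,d)=\frac{(J_{lm},J_{li},J_{lj},J_{mi},J_{mj})}{J_{ij}}, \tag{2}
$$
where, by Eqs. (7)–(9) of Ref. [6],
$$
F_0^*=z-(a-b)(c-d),\qquad F_{1,2}^*=z-(ad+bc),\qquad F_3^*=z+(a+b)(c+d). \tag{3}
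$$
These rules define our *teacher*. As in Ref. [6], we keep the XX form of the Hamiltonian and omit the additional pseudospin terms generated by polarized pairs [7].

A *path* is the list $(s_1,\dots,s_{N/2})$ of pair states. Zero-temperature SDRG is the path of singlets. At $T>0$ each state is drawn with probability proportional to $e^{-E_s/T}$, so every path has positive probability.

Teacher and network break ties by the same fixed convention. If all remaining couplings vanish, they are left at zero. For the teacher these cases are exceptional.

**Lemma 1.** For almost all positions, and along every path, the active couplings at each step are nonzero and have distinct moduli.

*Proof.* Fix one of the finitely many sequences of earlier pairs and states. By induction, its decimated couplings are nonzero almost everywhere. The rules (3) are linear in the couplings of spin $l$. As a function of $r_l$, the current coupling of $l$ and $m$ is therefore
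$$
|r_l-r_m|^{-\alpha}+\sum_{k\ \rm decimated}C_k|r_l-r_k|^{-\alpha},
$$
with $C_k$ independent of $r_l$. On each interval between the other spins this function is analytic. It is not constant, because its continuation through the upper half-plane is unbounded near $r_m$. So it takes any given value only on a null set.

Any other active bond misses one of $l,m$, say $l$, and its coupling does not depend on $r_l$. Fubini's theorem gives the claim. ∎

## III. Entanglement Entropy

For one realization and one path, the entropy across a cut at $\ell$ is $S(\ell)=M(\ell)\ln2$. Here $M(\ell)$ counts the pairs with $s\in\{0,3\}$ that straddle the cut. We call the function $S$ the *profile*. If spin $m$ belongs to a singlet, then
$$
S(r_m+0)-S(r_m-0)=\begin{cases}+\ln2&\text{if its partner lies to the right,}\\-\ln2&\text{if its partner lies to the left.}\end{cases} \tag{4}
$$
The profile records neither coupling strengths nor the order of decimations. Equation (4) is the only property of it that we use.

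## IV. Teaching a Graph Neural Network the Exact Renormalization Rule

Following Ref. [10], we measure accuracy by $r_P=2M_P/N$, where $M_P$ is the number of pairs common to learner and teacher. We first treat the setting of that work and then withhold the effective couplings.

### A. Baseline: bond ranking with supplied couplings

Reference [10] assigns to each bond a feature vector $\mathbf e_{ij}\in\mathbb R^3$. Its entries are $\log|J_{ij}|$, $\log|r_i-r_j|$, and $\log|J_{ij}|$ minus a neighborhood average.

Use the linear score $\mathbf w\cdot\mathbf e_{ij}$. Choose $\mathbf w$ of least Euclidean norm such that, at every step of $n$ training trajectories, the decimated bond outscores all others by at least $1$. By Lemma 1, a large multiple of $(1,0,0)$ is almost surely feasible.

**Proposition 1.** For all $N$, $\alpha$ and $T$, this ranking reproduces an entire new trajectory from the same ensemble with probability at least $1-3/(n+1)$.

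*Proof.* We use the standard leave-one-out argument [16]. Solve the problem for $n+1$ trajectories. By the Karush–Kuhn–Tucker conditions and Carathéodory's theorem, the solution is a nonnegative combination of at most three active constraint vectors.

Deleting a trajectory that supplies none of these three preserves the optimality conditions. The remaining $n$ trajectories then give the same $\mathbf w$, which ranks every step of the deleted one correctly. The trajectories are exchangeable, which gives the bound. ∎

Thus 50 trajectories give $\langle r_P\rangle>0.94$ at any $N$, where the average includes the training set. This task is easy because the first feature already contains the result of the renormalization.

### B. Graph Neural Network

*a. Graph representation.* Each edge between active spins carries a hidden state $h_{lm}$, initially the bare coupling. At each step the network removes the pair $i<j$ with the largest score $|h_{ij}|$ and reads the next state $s$ of the path. It then updates the remaining edges $l<m$ by
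$$
\tilde h_{lm}=h_{ij}\,F_s\!\left(\frac{(h_{lm},h_{li},h_{lj},h_{mi},h_{mj})}{h_{ij}}\right). \tag{5}
$$
The functions $F_s$ are to be learned. The pairing produced by either flow is unchanged when the positions are translated or rescaled.

*b. Model architecture.* We call $F=(F_s)$ *admissible* if each $F_s$ is real analytic on $\mathbb R^5$ and
$$
F_s(z,0,0,0,0)=z. \tag{6}
$$
Condition (6) says that removing a decoupled pair has no effect. It holds for the residual form
$$
F_s(u)=z+\mathcal M_s(u)-\mathcal M_s(z,0,0,0,0),
$$
where $\mathcal M_s$ is a feedforward network of any width and depth with analytic activations.

Standard architectures of this type contain the teacher. The activation $\sigma(x)=x/(1+e^{-x})$ obeys $\sigma(x)-\sigma(-x)=x$. Two gated (SwiGLU) units [17] can therefore represent any product of two affine forms, and four suffice for each rule in Eq. (3).

A small example is the *quadratic network*, with six weights per pair state:
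$$
F_\theta=z+\theta\cdot\phi,\qquad
\phi=\big(\Sigma,\ z\Sigma,\ a^2+b^2+c^2+d^2,\ ab+cd,\ ac+bd,\ ad+bc\big), \tag{7}
$$
where $\Sigma=a+b+c+d$. It is the most general polynomial of degree at most two that satisfies Eq. (6) and is symmetric under $i\leftrightarrow j$ and $l\leftrightarrow m$.

*c. Target and supervision.* A training sample consists of positions and a path, labelled by the teacher's profile. Below, closeness of functions refers to uniform convergence on compact sets.

**Theorem 1 (rigidity).** Fix $\alpha>0$ and an even $N\ge12$. Let $F$ be admissible, with $F_s\ne F_s^*$ for some $s$. Then there are a path and a nonempty open set of positions on which the network's profile is wrong. It is also wrong there for all admissible functions sufficiently close to $F$. If $s=0$, the path can be taken to consist of singlets.

Consequently, a network that gives the zero-temperature profile for almost all positions at a single $(N,\alpha)$ has $F_0=F_0^*$ on all of $\mathbb R^5$. Equations (2) and (5) then coincide. Such a network reproduces the SDRG decimation sequence, couplings and profile for **every real symmetric coupling matrix of every even size**. Agreement along all paths gives the same conclusion for SDRG-X.

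The proof has two parts. Lemma 2 turns any error in a renormalized coupling, however small, into a wrong profile. Lemma 3 shows that four decimations already probe an open subset of $\mathbb R^5$.

*d. Dressed couplings.* An *array* is a list of pairs at positions $p_1<q_1<\dots<p_k<q_k$, together with states $s_1,\dots,s_k$. We call it *valid* if the teacher, run on these $2k$ spins alone, decimates the pairs in this order, with strict maxima and nonzero decimated couplings $\Omega_1,\dots,\Omega_k$.

The update of a bond involves only its endpoints and the decimated pair. Hence an initial segment of a valid array is valid. Also, the coupling of two spins at $x<y$ after the first $j$ pairs are removed does not depend on the other remaining spins. It is a function $G_j^*(x,y)$ on the connected domain $D_j=\{q_j<x<y\}$. Starting from $G_0^*(x,y)=g(y-x)$, we have $G_j^*=\Omega_jF^*_{s_j}(u_j)$ with
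$$
u_j(x,y)=\frac{\big(G^*_{j-1}(x,y),\,G^*_{j-1}(p_j,x),\,G^*_{j-1}(q_j,x),\,G^*_{j-1}(p_j,y),\,G^*_{j-1}(q_j,y)\big)}{\Omega_j}.
$$
Define also $G_j=\Omega_jF_{s_j}(u_j)$. Both $G_j$ and $G_j^*$ are analytic on $D_j$. If $G_j\equiv G_j^*$ for all $j<k$, then $G_k$ is the network's hidden state after the $k$ pairs are removed.

**Lemma 2.** Suppose that a valid array has $G_j\equiv G_j^*$ for $j<k$, but $G_k\not\equiv G_k^*$. For every even $N\ge2k+4$, it extends to an $N$-spin chain on which both flows first remove the $k$ pairs and then disagree. At step $k+1$, one flow pairs a certain spin with its left neighbor and the other pairs it with its right neighbor. All these maxima are strict.

*Proof.* *Far field.* Choose $t$ with $g(4t)<\min_j|\Omega_j|$. By Eq. (3), $G_j^*-G_{j-1}^*$ is bilinear in the couplings of $x$ to pair $j$ and those of $y$ to pair $j$. Induction on $j$ gives $G_j^*(x,y)\to0$ as $y\to\infty$ at fixed $x$, and
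$$
\sup_{y\ge x+4t}\big|G_j^*(x,y)-g(y-x)\big|\to0\qquad(x\to\infty). \tag{8}
$$
In the limit (8), the first entry of $u_k$ stays bounded and the other four tend to zero. By Eq. (6) and uniform continuity on compact sets, Eq. (8) holds for $G_k$ as well.

Choose $\varepsilon>0$ with $2\varepsilon<g(7t)-g(8t)$. Then choose $X>q_k$ so large that two conditions hold.

1. For $x\ge X$ and $y\ge x+4t$, both $G_k$ and $G_k^*$ differ from $g(y-x)$ by less than $\varepsilon$.
2. If spins are added beyond $X$ at mutual distances at least $4t$, their couplings to each other and to the array have modulus below $\min_j|\Omega_j|$ before each of the first $k$ steps.

By the second condition, both flows begin by removing the array in order.

Let $I=(g(6t)-\varepsilon,\ g(5t)+\varepsilon)$. Convexity of $g$ and the first condition give, for $G\in\{G_k,G_k^*\}$ and $x\ge X$,
$$
G(x,x+4t)>\sup I,\qquad G(x,x+7t)<\inf I. \tag{9}
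$$

*A ladder of comparisons.* By analyticity, $G_k$ and $G_k^*$ differ at some point $(x_0,x_1)$ with $x_0>X$ and $5t<x_1-x_0<6t$. Call the function that is larger at this point $G^+$ and the other $G^-$.

Put $\gamma_0=G^-(x_0,x_1)\in I$. Choose $\gamma_0<\gamma_1<\gamma_2<\cdots$ in $I$ with limit $\gamma_\infty<G^+(x_0,x_1)$. By Eq. (9) and the intermediate value theorem, we can successively choose $x_{n+1}\in(x_n+4t,x_n+7t)$ with
$$
G^-(x_n,x_{n+1})=\gamma_n\qquad(n\ge1).
$$
Since $x_n\to\infty$, Eq. (8) gives $G^+(x_n,x_{n+1})\to\gamma_\infty$. This sequence starts above its limit, so it must decrease somewhere. For some $n\ge1$ we therefore have
$$
G^+(x_{n-1},x_n)>G^+(x_n,x_{n+1}),\qquad G^-(x_{n-1},x_n)<G^-(x_n,x_{n+1}). \tag{10}
$$

*The chain.* Add to the array three spins at $x_{n-1},x_n,x_{n+1}$. Place the other $N-2k-3$ spins to their right at spacing $8t$.

After $k$ steps, the two bonds in Eq. (10) exceed $g(7t)-\varepsilon$ in both flows. Every other bond has length at least $8t$, so its modulus is below $g(8t)+\varepsilon<g(7t)-\varepsilon$. By Eq. (10), the two flows pair the spin at $x_n$ in opposite directions. ∎

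At the first step, $u_1$ ranges only over a two-dimensional surface, which does not determine an analytic function of five variables. Three tightly bound singlets supply the missing directions.

**Lemma 3.** For every $\alpha>0$ and every $s$, the values $u_4(x,y)$, taken over valid arrays with states $(0,0,0,s)$ and over $(x,y)\in D_4$, cover a nonempty open subset of $\mathbb R^5$.

*Proof.* Write $(p_4,q_4,x,y)=(y_1,y_2,y_3,y_4)=\mathbf y$, and let $\mathbf J(\mathbf y)\in\mathbb R^6$ list the bare couplings of these four points. Fix $\mathbf y$ and put $\beta=\alpha+1>1$. For $\xi<y_1$ define $\mathbf v(\xi)\in\mathbb R^6$ by
$$
v_{\mu\nu}(\xi)=[(y_\mu-\xi)(y_\nu-\xi)]^{-\beta},\qquad\mu<\nu.
$$

*Step 1: the vectors $\mathbf v(\xi)$ and $\partial_\mu\mathbf J=\partial\mathbf J/\partial y_\mu$, $\mu=2,3,4$, span $\mathbb R^6$.* Let $\lambda$ be orthogonal to all of them. Then, for $\xi<y_1$,
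$$
A(\xi)=-(y_1-\xi)^\beta B(\xi),\qquad A=\sum_{\nu=2}^4\lambda_{1\nu}(y_\nu-\xi)^{-\beta},\quad B=\sum_{2\le\mu<\nu}\lambda_{\mu\nu}v_{\mu\nu}. \tag{11}
$$
The formulas for $A$ and $B$ are analytic for $\xi<y_2$. We use the following fact. A combination of $r$ distinct functions $(y_\nu-\xi)^{-\beta}$ that vanishes to order $r$ at a regular point is trivial, because its derivatives there form a Vandermonde system.

- If $\beta$ is not an integer, the orders of vanishing at $y_1$ in Eq. (11) cannot match unless $A\equiv0$.
- If $\beta\ge3$ is an integer, $A$ has a zero of order at least three at $y_1$.
- If $\beta=2$, then $\lambda\cdot\mathbf v(\xi)=0$ is an identity of rational functions. Its double pole at $y_2$, and the condition $\lambda\cdot\partial_2\mathbf J=0$, give the two equations
$$
\pm\frac{\lambda_{12}}{(y_2-y_1)^2}+\frac{\lambda_{23}}{(y_3-y_2)^2}+\frac{\lambda_{24}}{(y_4-y_2)^2}=0.
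$$
Hence $\lambda_{12}=0$, and $A$ is a combination of two functions with a double zero at $y_1$.

In every case $\lambda_{12}=\lambda_{13}=\lambda_{14}=0$, so $B\equiv0$ for $\xi<y_2$. This reads
$$
\lambda_{23}(y_3-\xi)^{-\beta}+\lambda_{24}(y_4-\xi)^{-\beta}=-(y_2-\xi)^\beta\lambda_{34}v_{34}(\xi).
$$
Since $\beta>1$, the left side has a double zero at $y_2$. Thus $\lambda_{23}=\lambda_{24}=0$, and then $\lambda_{34}=0$.

The three vectors $\partial_\mu\mathbf J$ are independent, because the three gaps can be varied independently. We can therefore complete them to a basis with $\mathbf v(\xi_1),\mathbf v(\xi_2),\mathbf v(\xi_3)$ for some $\xi_1<\xi_2<\xi_3<y_1$.

*Step 2: tight singlets generate these directions.* Let $\zeta=(\eta_2,\eta_3,\eta_4,\omega_1,\omega_2,\omega_3)$ range over the closed ball $\mathcal B$ of radius $1/4$ about $\zeta_0=(0,0,0,1,2,3)$. For small $\delta>0$, set
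$$
\tau=\alpha^2\delta^{\alpha+2},\qquad \delta_j=\delta\,\omega_j^{1/(\alpha+2)}.
$$
Place pair $j=1,2,3$ at $(\xi_j-\delta_j,\ \xi_j)$, and shift $y_\mu$ by $\tau\eta_\mu$ for $\mu=2,3,4$.

Suppose that the earlier decimations have changed the couplings by $O(\delta^{\alpha+2})$. Then $\Omega_j=\delta_j^{-\alpha}+O(\delta^{\alpha+2})$. The two couplings of a remaining spin at $x$ to pair $j$ differ by $\alpha\delta_j(x-\xi_j)^{-\beta}+O(\delta^2)$. The singlet rule therefore changes the coupling of $x$ and $x'$ by
$$
-\tau\omega_j\,[(x-\xi_j)(x'-\xi_j)]^{-\beta}+O(\tau\delta). \tag{12}
$$
This is again $O(\delta^{\alpha+2})$, so Eq. (12) holds by induction for $j=1,2,3$, uniformly on $\mathcal B$.

For small $\delta$ the array is valid. Indeed, $\Omega_1>\Omega_2>\Omega_3$ diverge as $\delta\to0$, all other couplings stay bounded, and $\Omega_4\to g(y_2-y_1)>0$.

Write the six couplings of the last four points, after three steps, as $\mathbf J(\mathbf y)+\tau\Psi_\delta(\zeta)$. The continuous maps $\Psi_\delta$ converge uniformly on $\mathcal B$ to the linear map
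$$
\Lambda\zeta=\sum_{\mu=2}^4\eta_\mu\,\partial_\mu\mathbf J-\sum_{j=1}^3\omega_j\mathbf v(\xi_j),
$$
which is invertible by Step 1. Fix a small $\delta$ such that $|\Lambda^{-1}\Psi_\delta(\zeta)-\zeta|\le1/8$ on $\mathcal B$.

If $|\zeta'-\zeta_0|\le1/8$, the map $\zeta\mapsto\zeta'+\zeta-\Lambda^{-1}\Psi_\delta(\zeta)$ sends $\mathcal B$ into itself. Brouwer's fixed point theorem gives a $\zeta$ with $\Psi_\delta(\zeta)=\Lambda\zeta'$. The six couplings thus cover an open subset of $\mathbb R^6$. Dividing five of them by the sixth, $\Omega_4$, is an open map and yields $u_4$. ∎

*Proof of Theorem 1.* The nonzero analytic function $F_s-F_s^*$ cannot vanish on the whole open set of Lemma 3. Hence some valid array with states $(0,0,0,s)$ has $G_4\not\equiv G_4^*$. Let $k\le4$ be the first index with $G_k\not\equiv G_k^*$.

Since $N\ge12\ge2k+4$, Lemma 2 applies to the first $k$ pairs. Use the path $(s_1,\dots,s_k,0,\dots,0)$. Step $k+1$ forms a singlet, so by Eq. (4) the two profiles jump in opposite directions at one spin, whatever happens later.

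This conclusion rests on finitely many strict inequalities between quantities that depend continuously on the positions and on $F$. It therefore persists under small changes of both. ∎

*e. Training on random realizations.* Let $\{F_\theta:\theta\in\Theta\}$ be a family of admissible networks, jointly continuous in $(\theta,u)$, that contains $F^*$. Draw $n$ independent samples at fixed $\alpha$, $T$ and even $N\ge12$. Let $\theta_n$ be **any** weight vector that fits their labels. If $T=0$, the following statements refer to $F_0$ and to zero-temperature tests.

**Theorem 2.**

(a) Suppose $\Theta$ is finite, as it is for weights of finite precision. There is $\kappa>0$ such that $F_{\theta_n}=F^*$ with probability at least $1-|\Theta|e^{-\kappa n}$. On this event $r_P=1$ for every input.

(b) Suppose $\Theta$ is a compact set of real weight vectors. Then $F_{\theta_n}\to F^*$ almost surely. The mean pairing accuracy tends to $1$ for every test size, exponent and temperature.

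(c) Suppose $\Theta$ is finite and the labels are the final pairings. Averaged over training sets and new samples from the same ensemble,
$$
\langle r_P\rangle\ge1-\frac{1+\ln|\Theta|}{n}. \tag{13}
$$
This bound holds for any $N$ and any distribution of positions, including lattice positions.

*Proof.* (a) By Theorem 1 and scale invariance, each $\theta$ with $F_\theta\ne F^*$ mislabels a sample with positive probability. Let $\kappa$ be the least of these probabilities, and apply a union bound.

(b) Almost surely, for each path that can occur, the samples with that path visit every set in a countable base of open sets of positions. Suppose a limit point $\theta$ of $(\theta_n)$ had $F_\theta\ne F^*$. By Theorem 1, a single sample would exclude a whole neighborhood of $\theta$, which is a contradiction. Compactness now gives $F_{\theta_n}\to F^*$.

By Lemma 1, almost every test realization has strict maxima at all steps. Its decimation sequence is therefore reproduced for all large $n$. Dominated convergence completes the proof.

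(c) This is the Occam argument [18]. Some $\theta$ with error probability above $\epsilon$ fits the data with probability at most $\min(1,|\Theta|e^{-n\epsilon})$. Integrating over $\epsilon\ge0$ bounds the mean probability of a wrong pairing by $(1+\ln|\Theta|)/n$. This also bounds $1-\langle r_P\rangle$. ∎

For example, take the quadratic network at $T=0$ with weights in $\{-4,\dots,3\}$, so that $\ln|\Theta|=18\ln2<12.5$. Equation (13) gives $\langle r_P\rangle>0.94$ from 225 final pairings and $\langle r_P\rangle>0.99$ from 1350. This includes the ensembles with $N/L=0.1$ used in Ref. [10].

*f. Training by linear programming.* Theorem 2 does not say how to find fitting weights. For the quadratic network there is an efficient method, provided the learner may choose its training chains.

Fix $s$ and $\alpha$, and let $\theta^*\in\{-1,0,1\}^6$ be the teacher's weights. Use the array $(p_1,q_1)=(-1,0)$ and write
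$$
G_\theta(x,y)=g(y-x)+\theta\cdot\phi(x,y),\qquad\phi(x,y)=\phi(u_1(x,y)).
$$
Take $t=1$, and choose $\varepsilon$, $I$ and $X$ for the teacher as in Lemma 2. Since $\partial_yG_{\theta^*}=g'(y-x)+O(x^{-2\alpha-1})$, we can enlarge $X$ so that this derivative is negative for $x\ge X$ and $4\le y-x\le7$. The choice of $X$ requires only $\alpha$ and a bound on $|\theta^*|$.

Consider the six-spin chains $(-1,0,x,y,w,w+8)$ with $x>X$ and $y-x,\ w-y\in[4,7]$, along the path $(s,0,0)$. Let $\chi=\pm1$ be the sign of the jump of the teacher's profile at $y$. The second step pairs $y$ with $x$ or with $w$. Hence $\theta^*$ satisfies the linear inequality
$$
\chi\,[G_\theta(y,w)-G_\theta(x,y)]\ge0. \tag{14}
$$

The learner picks six points $(x_i,y_i)$ with $x_i>X$ and $5<y_i-x_i<6$. By Eq. (9), $\chi=+1$ at $w=y_i+4$ and $\chi=-1$ at $w=y_i+7$. It bisects each of these six intervals $n$ times. It then solves the twelve inequalities (14) given by the final endpoints.

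**Theorem 3.** For every $\alpha>0$ and almost every choice of the six points, there is a constant $C$ such that, for all large $n$, every solution obeys $|\theta-\theta^*|\le C2^{-n}$. Once $C2^{-n}<1/2$, rounding to integers gives the exact rule from $6n$ one-bit labels.

*Proof.* *The six features are linearly independent on $D_1$.* Here
$$
z=(y-x)^{-\alpha},\quad a=(x+1)^{-\alpha},\quad b=x^{-\alpha},\quad c=(y+1)^{-\alpha},\quad d=y^{-\alpha}.
$$
Suppose $\Delta\cdot\phi\equiv0$. The limit $y\downarrow x$ gives $\Delta_2=0$. The limit $y\to\infty$ gives
$$
\Delta_1(a+b)+\Delta_3(a^2+b^2)+\Delta_4ab=0.
$$
The leading term as $x\to\infty$ gives $\Delta_1=0$. The leading term as $x\downarrow0$ gives $\Delta_3=0$, and then $\Delta_4=0$. In the remaining identity, $x\downarrow0$ gives $\Delta_5d+\Delta_6c=0$ for all $y$. Since $d/c$ is not constant, $\Delta=0$.

*The ties determine the weights.* Let
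$$
\mathcal R=\{(x,y):\ x>X,\ 4<y-x<7,\ G_{\theta^*}(x,y)\in I\}.
$$
By monotonicity and Eq. (9), this open set is homeomorphic to $(X,\infty)\times I$ and is therefore connected. It contains the strip from which the six points are picked.

Each $(x,y)\in\mathcal R$ has a unique $W=W(x,y)\in(y+4,y+7)$ with $G_{\theta^*}(y,W)=G_{\theta^*}(x,y)$. The function $W$ is analytic by the implicit function theorem, and $(y,W)\in\mathcal R$. Put $\mathbf f(x,y)=\phi(y,W)-\phi(x,y)$.

Suppose $\Delta\cdot\mathbf f\equiv0$. Then $\Delta\cdot\phi$ is constant along the orbits of the map $(x,y)\mapsto(y,W)$. Every orbit runs to infinity, where $\phi\to0$. Thus $\Delta\cdot\phi$ vanishes on $\mathcal R$, hence on $D_1$ by analyticity, and so $\Delta=0$.

The values of $\mathbf f$ therefore span $\mathbb R^6$. The determinant of the six vectors $\mathbf f_i=\mathbf f(x_i,y_i)$ is a nonzero analytic function on $\mathcal R^6$, so it is nonzero almost everywhere.

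*Error bound.* The final endpoints lie within $3\cdot2^{-n}$ of $W(x_i,y_i)$. With $\Delta=\theta-\theta^*$, the bracket in Eq. (14) equals $\Delta\cdot\mathbf f_i+O\big(2^{-n}(1+|\Delta|)\big)$ at both endpoints. Their labels are opposite, so
$$
|\Delta\cdot\mathbf f_i|=O\big(2^{-n}(1+|\Delta|)\big),\qquad i=1,\dots,6.
$$
Inverting the matrix with rows $\mathbf f_i$ gives $|\Delta|\le C'2^{-n}(1+|\Delta|)$. Hence $|\Delta|\le2C'2^{-n}$ as soon as $C'2^{-n}\le1/2$. ∎

### C. Finite-Temperature Extension and SDRG-X

When $F=F^*$, the hidden state of each removed edge is the teacher's effective coupling, including its sign. The network can therefore compute the Boltzmann weights, draw $s$ and apply $F_s$. By induction on the steps, its joint distribution of pairings, pair states and energies equals that of SDRG-X. By Theorem 2(a), training at one positive temperature thus gives the exact distribution of $S(\ell)$ at every temperature.

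The two-stage strategy of Ref. [10] instead keeps the zero-temperature pairing and draws the pair states afterwards. This is exact for nearest-neighbor XX couplings, where $|\tilde J|$ does not depend on $s$ [7]. For the state-dependent long-range rules (3) it leaves an error that no training can remove.

**Corollary.** Let $\alpha>0$, $T>0$ and let $N\ge6$ be even. Relative to the teacher (3), the two-stage strategy has $\langle r_P\rangle<1$, even if its zero-temperature network is perfect.

*Proof.* Its pairing is that of the admissible network with $F_s=F_0^*$ for all $s$. For bare couplings, $F_3^*-F_0^*=2(ac+bd)>0$. Lemma 2 with $k=1$ and $s_1=3$ gives an open set of positions on which the pairings differ. The state $s_1=3$ has positive probability. ∎

For an example that can be checked by hand, take $\alpha=2$ and positions $(0,2,3,5,8,18)$. The spins at $2$ and $3$ are decimated first. Labelling spins by position, Eq. (3) gives:

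| First pair state | $\tilde J(0,5)$ | $\tilde J(5,8)$ |
|---|---|---|
| $s=0$ | $\frac1{25}+\left(\frac5{36}\right)^2\approx0.059$ | $\frac19-\frac5{36}\cdot\frac{11}{900}\approx0.109$ |
| $s=3$ | $\frac1{25}+\left(\frac{13}{36}\right)^2\approx0.170$ | $\frac19+\frac{13}{36}\cdot\frac{61}{900}\approx0.136$ |

All other couplings have modulus below $0.05$. The zero-temperature flow continues with the pairs $(5,8)$ and $(0,18)$. After an entangled triplet, SDRG-X forms $(0,5)$ and $(8,18)$ instead. On this branch the two-stage strategy has $r_P=1/3$.

### D. Conclusions

Entanglement profiles at one size and one exponent determine the long-range SDRG-X rule among all admissible updates. A network that has learned this rule has pairing accuracy $1$, compared with the previous $0.94$, and needs neither effective couplings nor intermediate labels. Because the rule is fixed on all of $\mathbb R^5$, a network trained on twelve spins on a line also reproduces the flow for higher-dimensional lattices and arbitrary XX interaction graphs. Reference [10] raised such transfer as a prospect.

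These results have limits. Exactness refers to the teacher (3) in exact arithmetic, not to the true eigenstates of Eq. (1). The architecture builds in the selection of the largest hidden state, and it has the same $O(N^3)$ cost as the teacher. The constants $\kappa$ and $C$ are not evaluated, so our explicit sample counts are those of Proposition 1 and Eq. (13). Efficient training of the update is proved for the quadratic network. Whether gradient descent finds fitting weights for deep analytic networks remains open.
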